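\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\Pra}{\mathit{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\LARGE The limits of local balance laws in convection with Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Upper bounds on the Nusselt number in infinite Prandtl number Rayleigh--B\'enard convection are derived from the Stokes equations, the maximum principle, and balance laws for quantities of the form $\int F(x,T)\dd x$. We show that for slip lengths $\Ra^{-1/3}\ll\sigma\le1$, no choice of $F$ gives a bound below $\sigma^{1/5}\Ra^{2/5}$. For free-slip walls, the best bound of this kind is exactly of order $\Ra^{2/5}$, so that the classical exponent $1/3$ is out of its reach. We also prove that for free-slip walls the background field method cannot get below $\Ra^{5/12}$. Both obstructions persist at every Prandtl number, even if the balances for all even functionals of the velocity are used as well.
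\end{abstract}

\section{Introduction}

A fluid layer that is heated from below starts to move once the imposed temperature difference, measured by the Rayleigh number $\Ra$, is large enough. The factor by which this motion increases the heat flux through the layer is the Nusselt number $\Nu$. A central problem in the theory of Rayleigh--B\'enard convection is to determine how fast $\Nu$ can grow with $\Ra$.

For very viscous fluids, Malkus \cite{Malkus} predicted $\Nu\sim\Ra^{1/3}$. With infinite Prandtl number and no-slip walls, the corresponding upper bound was proved up to logarithmic factors in \cite{CD99,DOR,OS}, and a version without logarithms is given in \cite{CM}.

Much less is known if the fluid can slip along the walls. For free-slip walls, asymptotic and numerical studies of steady rolls again give $\Ra^{1/3}$ \cite{ChiniCox,Wen}. However, computations and asymptotics for the background field method of \cite{DC96} pointed to $\Ra^{5/12}$ \cite{Otero,IKP}, and this upper bound was proved by Whitehead and Doering \cite{WD11,WD12}. For Navier-slip walls with slip length $\sigma$, Seis \cite{Seis} obtained bounds that pass from $\Ra^{1/3}$ for $\sigma\lesssim\Ra^{-1/3}$, through $(\sigma\Ra)^{1/2}$, to $\Ra^{5/12}$. Very recently, Ding, Jin, Li and Wen \cite{DJLW} lowered the free-slip exponent to $2/5$ by combining the maximum principle with the balance for the fourth moment of the vorticity. They ask whether $1/3$ can be reached, and propose a weighted enstrophy inequality as a route to it.

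These arguments use the temperature equation only through the maximum principle and the time-averaged balances for certain integrals $\int F(x,T)\dd x$, with $F$ linear or quadratic in $T$. Infinitely many further balances of this form are available, and it is natural to hope that they close the gap between $2/5$ and $1/3$. We prove that they do not.

Let $\Nu_{\rm loc}$ be the best bound that follows from the Stokes equations, the maximum principle, and the balance for an \emph{arbitrary} $F(x,T)$. Let $\Nu_{\rm quad}$ be the best bound that follows with quadratic $F$ and without the maximum principle. Precise definitions are given in \eqref{def} below. Our main result is the following.

\begin{theorem}\label{T1}
Let $\sigma\in(0,\infty]$ and $\bar\sigma=\min\{\sigma,1\}$. In the regime $\bar\sigma\Ra^{1/3}\gg1$, it holds that
\[
\Nu_{\rm loc}\gtrsim\bar\sigma^{1/5}\Ra^{2/5}\qquad\text{and}\qquad\Nu_{\rm quad}\gtrsim\bar\sigma^{1/4}\Ra^{5/12}.
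\]
For free-slip walls, $\sigma=\infty$, the first estimate is sharp: $\Nu_{\rm loc}\sim\Ra^{2/5}$.
\end{theorem}

The upper bound in the last statement comes from \cite{DJLW}; the lower bounds are new. At infinite Prandtl number, every identity for the vorticity is a consequence of the Stokes equations, and is thus already accounted for. At finite Prandtl number, such identities are additional balance laws. They do not help either.

\begin{theorem}\label{T2}
The lower bounds in Theorem \ref{T1} hold for every Prandtl number, in two and three dimensions, even if an arbitrary even functional of the velocity is added to $\int F(x,T)\dd x$.
\end{theorem}

The even functionals include the energy, the enstrophy and all moments $\int|\nabla\times u|^{2m}$, with arbitrary weights. We point out three consequences.
\begin{itemize}
\item The exponent $2/5$ cannot be lowered by passing to higher vorticity moments or to nonlinear functions of the temperature. In particular, the inequality proposed in \cite{DJLW}, which would give the exponent $1/3$, does not follow from these balances.
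\item The exponent $5/12$ is optimal for the background field method, as the computations in \cite{Otero,IKP} suggested. In view of \cite{DJLW}, that method overestimates the free-slip Nusselt number by a power of $\Ra$.
\item The range $\sigma\lesssim\Ra^{-1/3}$ of the no-slip regime in \cite{Seis} cannot be enlarged by local balances, because $\Nu_{\rm loc}/\Ra^{1/3}\to\infty$ whenever $\bar\sigma\Ra^{1/3}\to\infty$.
\end{itemize}
We stress what is not proved here. We neither improve the upper bound for solutions nor construct solutions with $\Nu\gg\Ra^{1/3}$. Whether Malkus' law holds between free-slip walls remains open. The theorems show that a proof has to use information on the temperature dynamics that these balances do not contain.

The closest earlier result is due to Nobili and Otto \cite{NO}, who showed that for no-slip walls the background field method cannot go below $\Ra^{1/3}\log^{1/15}\Ra$. As in their work, long waves are responsible for the obstruction. With slip it is algebraic, and it extends to non-quadratic $F$. Ding and Kerswell \cite{DK} found that more general background fields bring no improvement in two dimensions. We formulate bounds through auxiliary functionals, following \cite{Cher,TGD}. The short waves that we use in the bulk are modelled on the multi-scale fields of \cite{Busse,Chan,TD}.

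We now describe the model. In the cell $[0,\ell]^2\times[0,1]$ with $\ell\ge1$, the temperature $T$, velocity $u$ and pressure $p$ satisfy
\begin{align}
\partial_tT+u\cdot\nabla T&=\Delta T,\label{heat}\\
-\Delta u+\nabla p&=\Ra\,Te_3,\qquad\nabla\cdot u=0.\label{stokes}
\end{align}
We write $x=(y,z)$ and $u=(v,w)$, where $z$ and $w$ are the vertical components. All functions are periodic in $y$, and $\la\cdot\ra$ is the average in $y$. The boundary conditions are
\[
T=1,\ w=0,\ v=\sigma\partial_zv\ \text{ at }z=0,\qquad T=0,\ w=0,\ v=-\sigma\partial_zv\ \text{ at }z=1.
\]
For $\sigma=\infty$, this means $\partial_zv=0$, and we normalise $v$ to have mean zero.

We call a function $T(x)$ \emph{admissible} if it is smooth and periodic and has these boundary values. It determines $u$ through \eqref{stokes}. Let $F(x,T)$ be continuous, together with $\partial_TF$ and $\partial_T^2F$. We set
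\[
\cN(T)=1+\int_0^1\la wT\ra\dd z,\qquad\cD_F(T)=\int_0^1\la\partial_TF(x,T)(\Delta T-u\cdot\nabla T)\ra\dd z.
\]
The Nusselt number of a solution is the upper limit of the time averages of $\cN(T)$. Along a solution, $\cD_F(T)$ is the time derivative of the bounded quantity $\int\la F(x,T)\ra\dd z$, so its long-time average vanishes. Hence $\Nu\le\Nu_{\rm loc}\le\Nu_{\rm quad}$ for every solution with $0\le T\le1$, where
\begin{equation}\label{def}
\Nu_{\rm loc}=\inf_F\sup_{0\le T\le1}\big(\cN+\cD_F\big)(T),\qquad\Nu_{\rm quad}=\inf_{F=a(x)T^2+b(x)T}\ \sup_T\big(\cN+\cD_F\big)(T),
\end{equation}
and the suprema run over admissible functions. The background field method with profile $\tau(z)$ is the choice $F=(T-\tau)^2-\frac12(T-1+z)^2$. Indeed, in that case
\[
\cN+\cD_F=\int_0^1(\tau')^2\dd z-\int_0^1\la|\nabla\theta|^2+2\tau'w\theta\ra\dd z,\qquad\theta=T-\tau.
\]
Balance parameters only change the coefficients of $F$.

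At finite Prandtl number, the term $\Pra^{-1}(\partial_tu+u\cdot\nabla u)$ is added to the left-hand side of the momentum equation. The suprema in \eqref{def} then run over pairs $(u,T)$, where $u$ is smooth and solenoidal and satisfies the boundary conditions. In Theorem \ref{T2}, we add to $\cN+\cD_F$ the term $\mathrm d\mathcal E(u)[\partial_tu]$, with $\partial_tu$ given by the momentum equation. The infima run in addition over all $C^1$ functionals $\mathcal E$ on a Sobolev space $H^m$ with $\mathcal E(-u)=\mathcal E(u)$.

The proofs of both theorems occupy the next section.

\section{Proofs}

All constants hidden in $\lesssim$, $\sim$ and $\gg$ are universal. The symbol $\E$ denotes expectation.

\subsection{Reformulation of the problem and reduction to a random field}

As in \cite{OS,Seis}, we measure lengths in units of $\Ra^{-1/3}$ and time in units of $\Ra^{-2/3}$. This removes $\Ra$ from \eqref{stokes}. The layer now has height $H=\Ra^{1/3}$, period $L=\ell H$ and slip length $\hat\sigma=\sigma H$, and we put
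\[
\Sigma=\min\{\hat\sigma,H\}=\bar\sigma\Ra^{1/3}.
\]
The classes of functionals in \eqref{def} are unchanged. We divide all Nusselt numbers by $H$, so that from now on
\[
\cN(T)=\frac1H\Big(1+\int_0^H\la wT\ra\dd z\Big).
\]
The lower bounds to be proved become $\Sigma^{1/5}$ and $\Sigma^{1/4}$. They follow from the existence of random fields that cannot be told apart from solutions by local balances.

\begin{theorem}\label{T3}
Let $\Sigma\gg1$. There are two random admissible functions $T$ with the following properties. Each is independent of $y_2$ and depends continuously on a parameter in a compact set. Its velocity $u$ has the same law as $-u$, and
\begin{equation}\label{key}
\E\big[g(T)(\Delta T-u\cdot\nabla T)\big]\ge0\qquad\text{at every point }x
\end{equation}
for the functions $g$ specified below.
\begin{enumerate}
\item[(i)] The first satisfies $0\le T\le1$ and $\E\cN(T)\gtrsim\Sigma^{1/5}$, and \eqref{key} holds for all $g\in C^1$ that are nondecreasing on $[0,1]$.
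\item[(ii)] The second satisfies $\E\cN(T)\gtrsim\Sigma^{1/4}$, and \eqref{key} holds for all nondecreasing affine $g$.
\end{enumerate}
\end{theorem}

Taking $g=\pm1$ in \eqref{key} shows that the mean heat flux $\E[wT-\partial_zT]$ equals $\E\cN$ at every height. Taking $g(T)=T$ then gives $\E\int|\nabla T|^2\dd z\le\E\cN$. Thus the first field also satisfies the constraints used in the direct arguments of \cite{OS,Seis,DJLW}.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Suppose first that $\partial_T^2F(x_0,T_0)<0$ for some $x_0$ and some $T_0\in[0,1]$. By continuity, we may assume that $x_0$ is an interior point and $0<T_0<1$. Choose an admissible $T_1$ with values in $[0,1]$ that equals $T_0$ near $x_0$. Let $\psi\ne0$ be a small bump function supported close to $x_0$, and set $T=T_1+\psi\cos(mz)$. As $m\to\infty$, the velocity stays bounded in $L^2$. Hence $\cN(T)$ is bounded, and
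\[
m^{-2}\cD_F(T)\to-\int_0^H\Big\la\frac1{2\pi}\int_0^{2\pi}\partial_TF(x,T_0+\psi\cos\vartheta)\,\psi\cos\vartheta\dd\vartheta\Big\ra\dd z.
\]
The limit is positive because $\partial_TF$ is strictly decreasing in $T$ near $(x_0,T_0)$. The supremum in \eqref{def} is therefore infinite. At finite Prandtl number, the same argument applies with $u=0$, since $\mathrm d\mathcal E(0)=0$.

Otherwise, we apply \eqref{key} at each $x$ with $g=\partial_TF(x,\cdot)$, using the first field for $\Nu_{\rm loc}$ and the second for $\Nu_{\rm quad}$. This gives $\E\cD_F\ge0$, so that $\sup(\cN+\cD_F)\ge\E\cN$, as claimed.

At finite Prandtl number, we use the same pairs $(u,T)$. They solve the Stokes equations, so $\partial_tu=-\mathbb P(u\cdot\nabla u)$, where $\mathbb P$ is the Leray projection. The quantity $\mathrm d\mathcal E(u)[\partial_tu]$ is then odd in $u$, and its expectation vanishes. Since the fields are two-dimensional, the argument covers both dimensions.

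It remains to bound $\Nu_{\rm loc}$ from above for $\sigma=\infty$. By \cite[(7), (14), (21), (23)]{DJLW}, every admissible $T$ with $0\le T\le1$ satisfies, in our units, $\la w^2\ra^{1/2}\lesssim z(H\cN)^{1/3}$. We take $F=\tau(z)T$, where $\tau(0)=\tau(H)=0$ and $\tau'=2(\delta^{-1}\mathbf 1_{(0,\delta)}-H^{-1})$. An integration by parts gives
\[
\cN+\cD_F=-\cN+\frac2\delta\int_0^\delta\la wT-\partial_zT\ra\dd z\le-\cN+\frac2\delta+C\delta(H\cN)^{1/3}.
\]
For $\delta=H^{-1/5}$, Young's inequality bounds the right-hand side by $CH^{1/5}$.
\end{proof}

Let us explain the idea behind Theorem \ref{T3}. A heat flux $N$ releases the power $N\Sigma$ in a layer of thickness $\Sigma$. A long wave can take up power at one height, where it carries heat upwards, and deliver it at a lower height, where it carries heat downwards. Because the fluid slips, it dissipates almost nothing in between. A chain of such waves moves the power $N\Sigma$ down to a height $R$, while the total heat flux stays constant. There it produces the strain rate $(N\Sigma/R)^{1/2}$, which sustains a boundary layer of thickness $1/N$ if it is of order $N^2$. The maximum principle allows strain rates up to $R$. These relations give $R\sim N^2$ and $N\sim\Sigma^{1/5}$.

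\subsection{Superposition of modes}

By a \emph{mode} we mean a wavenumber $k\in\frac{2\pi}L\N$ together with two smooth functions $W,\Theta$ on $[0,H]$ that are even about $H/2$ and satisfy
\begin{equation}\label{mode}
(\partial_z^2-k^2)^2W=k^2\Theta,\qquad W(0)=\Theta(0)=0,\qquad W''(0)=\hat\sigma^{-1}W'(0).
\end{equation}
The temperature $\Theta\cos(ky_1+\phi)$ then generates the Stokes flow with $w=W\cos(ky_1+\phi)$ and $v=-k^{-1}W'\sin(ky_1+\phi)e_1$. A temperature that depends only on $z$ generates no flow.

Let $(k_j,W_j,\Theta_j)$, $0\le j\le J$, be modes such that
\begin{equation}\label{overlap}
\Theta_i\Theta_j=0\quad\text{whenever }|i-j|\ge2.
\end{equation}
We define
\[
\Phi=\sum_jW_j\Theta_j,\qquad\rho=\Big(\sum_j\Theta_j^2\Big)^{1/2},\qquad D=\sum_j\Theta_j(\Theta_j''-k_j^2\Theta_j),
\]
and we assume that $\Phi>0$ in $(0,H)$. Then $\rho$ is positive and smooth there. The mean profile is
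\[
\bar T(z)=1+\int_0^z(\Phi-N_*)\dd z',\qquad\text{where }N_*=\frac1H\Big(1+\int_0^H\Phi\dd z\Big),
\]
so that $\bar T(H)=0$.

The amplitudes are random. Let $\xi$ be uniformly distributed in $[0,1]$ and let the phases $\phi_j$ be uniformly distributed in $[0,2\pi]$, all independently. Put $r_j=\sqrt\xi$ for even $j$ and $r_j=\sqrt{1-\xi}$ for odd $j$, and set
\begin{equation}\label{field}
X_j=2r_j\cos(k_jy_1+\phi_j),\qquad T=\bar T+\sum_j\Theta_jX_j,\qquad w=\sum_jW_jX_j.
\end{equation}
The function $T$ is admissible, and its law is invariant under horizontal translations. Shifting all phases by $\pi$ turns $u$ into $-u$.

The point $(r_je^{i\phi_j},r_{j+1}e^{i\phi_{j+1}})$ is uniformly distributed on the unit sphere of $\mathbb C^2$. Therefore, for each $y$, the pair $(X_j,X_{j+1})$ has a rotation invariant law in the disc of radius $2$. Its marginals are distributed like a variable $X$ with the semicircle density $\frac1{2\pi}\sqrt{4-x^2}$, which has variance one. In particular, $\E[wT]=\Phi$ and $\E\cN(T)=N_*$. This choice of amplitudes reduces all the inequalities \eqref{key} to a single one.

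\begin{lemma}\label{L1}
For $0<z<H$ and $g\in C^1$, it holds that
\begin{multline*}
\E\big[g(T)(\Delta T-u\cdot\nabla T)\big]\\
=\frac13\E\Big[g'(\bar T+\rho X)(4-X^2)\Big(D+\Phi(N_*-\Phi)+\frac X4(\rho\Phi'-4\Phi\rho')\Big)\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{overlap}, there is an $i$ such that $T-\bar T=\Theta_iX_i+\Theta_{i+1}X_{i+1}$. By rotation invariance, $T$ has the law of $\bar T+\rho X$. Moreover, for all numbers $c_j$ and all continuous $h$,
\begin{equation}\label{regr}
\E\Big[h(T)\sum_jc_jX_j\Big]=\frac{\sum_jc_j\Theta_j}\rho\,\E[Xh(\bar T+\rho X)].
\end{equation}
Indeed, the terms with $j\notin\{i,i+1\}$ vanish upon shifting $\phi_j$ by $\pi$. The component of $(X_i,X_{i+1})$ orthogonal to $(\Theta_i,\Theta_{i+1})$ drops out by reflection.

Two integrations by parts against the semicircle density give the Stein-type identities
\begin{equation}\label{stein}
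\E[Xh(X)]=\tfrac13\E[(4-X^2)h'(X)],\qquad\E[(X^2-1)h(X)]=\tfrac14\E[X(4-X^2)h'(X)].
\end{equation}
Let $G'=g$. In the following expectations over $X$, the functions $G$ and $g$ are evaluated at $\bar T+\rho X$. Since $\bar T''=\Phi'$, formula \eqref{regr} gives
\[
\E[g(T)\Delta T]=\E\Big[g\cdot\Big(\Phi'+\frac D\rho X\Big)\Big].
\]
By incompressibility, translation invariance, \eqref{regr} and \eqref{stein},
\begin{align*}
\E[g(T)u\cdot\nabla T]&=\partial_z\E[wG(T)]=\partial_z\Big(\frac\Phi\rho\,\E[XG]\Big)\\
&=\E\Big[g\cdot\Big(\Big(\Phi'-\frac{\Phi\rho'}\rho\Big)\frac{4-X^2}3+\frac\Phi\rho(\bar T'X+\rho'X^2)\Big)\Big].
\end{align*}
The difference of the two expressions is
\[
\frac1\rho\,\E\Big[g\cdot\Big((D-\Phi\bar T')X+\frac{\rho\Phi'-4\Phi\rho'}3(X^2-1)\Big)\Big].
\]
We conclude by applying \eqref{stein} once more and using $\bar T'=\Phi-N_*$.
\end{proof}

\begin{prop}\label{P1}
Suppose that in $(0,H)$,
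\begin{equation}\label{C1}
|D|\le\tfrac12\Phi(N_*-\Phi).
\end{equation}
Then the field \eqref{field} satisfies \eqref{key} for all nondecreasing affine $g$. If in addition
\begin{equation}\label{C2}
\frac{\rho|\Phi'|}\Phi+4|\rho'|\le N_*-\Phi,
\end{equation}
then $0\le T\le1$, and \eqref{key} holds for all $g\in C^1$ that are nondecreasing on $[0,1]$.
\end{prop}

\begin{proof}
If $g'$ is constant, the term that is odd in $X$ drops out of Lemma \ref{L1}, and \eqref{C1} suffices. Under \eqref{C2} we have $2|\rho'|\le-\bar T'$. Since $\rho$ vanishes at the walls, both functions $\bar T\pm2\rho$ decrease from $1$ to $0$. As $|T-\bar T|\le2\rho$, it follows that $0\le T\le1$. Finally, $|X|\le2$ and \eqref{C1}, \eqref{C2} make the integrand in Lemma \ref{L1} nonnegative.
\end{proof}

\subsection{Long waves with a prescribed heat flux}

We fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,1]$ and $\pi/2$ on $[2,\infty)$, with $\vartheta(s)+\vartheta(3-s)=\pi/2$. We set $\chi=\cos^2\vartheta$, so that $\int_0^\infty\chi=3/2$.

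The next lemma is the only place where the slip matters. It says that a sufficiently long wave can carry any heat flux profile of positive integral, regardless of its sign changes.

\begin{lemma}\label{L2}
There is a constant $c_0\in(0,\frac12)$ with the following property. Let $k\in\frac{2\pi}L\N$ with $k\ge1/\Sigma$. Let $f$ be smooth on $[0,\infty)$, with $f(z)=O(z^2)$ as $z\to0$ and $f=0$ on $[Z,\infty)$. Suppose that
\begin{equation}\label{hyp}
A:=\int f\dd z>0\qquad\text{and}\qquad(kZ)^{1/2}\int|f|\dd z\le c_0A.
\end{equation}
Then there is a mode with wavenumber $k$ such that $W\Theta=f$ on $[0,H/2]$, $\Theta=0$ on $[Z,H/2]$, and
\begin{equation}\label{theta}
|\Theta|+z|\Theta'|+z^2|\Theta''|\lesssim\frac{|f|+z|f'|+z^2|f''|}{(kA)^{1/2}\,z}\qquad\text{on }(0,H/2].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp} we have $kZ\le1/4$, and thus $Z\le H/4$. On the space of functions $W\in H^2(0,H/2)$ with $W(0)=W'(H/2)=0$, consider the scalar product given by
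\[
B(W,W)=\frac1{k^2}\Big(\int_0^{H/2}(W'')^2+2k^2(W')^2+k^4W^2\dd z+\frac{W'(0)^2}{\hat\sigma}\Big).
\]
The function $W_*=sz\chi(4kz)$ belongs to this space and equals $sz$ on $[0,Z]$. Since $1/\hat\sigma\le k$, we have $B(W_*,W_*)\lesssim s^2/k$. We can therefore choose $s\sim(kA)^{1/2}$ such that $B(W_*,W_*)\le A$.

We maximise
\[
I(W)=\int_0^Zf\log\frac Wz\dd z\qquad\text{over}\qquad\mathcal M=\{W:\ B(W,W)\le A,\ W'(0)\ge s/e\}.
\]
For $W\in\mathcal M$ and $z\le Z$, it holds that
\begin{equation}\label{lin}
|W'(z)-W'(0)|\le Z^{1/2}\|W''\|_{L^2}\le Z^{1/2}kA^{1/2}\le r\,W'(0),\qquad r:=C(kZ)^{1/2}.
\end{equation}
For small $c_0$ we have $r\int|f|\le A/4$, and in particular $r\le1/4$. Thus $W>0$ on $(0,Z]$ and $|\log(W/(zW'(0)))|\le2r$, whence
\[
|I(W)-A\log W'(0)|\le A/2.
\]
The set $\mathcal M$ is weakly compact and $H^2$ embeds compactly into $C^1$, so a maximiser $W$ exists. From $I(W)\ge I(W_*)=A\log s$ we obtain $W'(0)\ge se^{-1/2}$. The second constraint is therefore inactive. The first is active, because $I(tW)=I(W)+A\log t$. Hence there is a multiplier $\mu$ with
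\[
\int_0^Z\frac fW\,\psi\dd z=\mu B(W,\psi)\qquad\text{for all }\psi,
\]
and the choice $\psi=W$ gives $\mu=1$.

Define $\Theta=f/W$ on $(0,Z]$ and $\Theta=0$ on $[Z,H/2]$. The last identity is the weak form of \eqref{mode}, with the natural boundary conditions $W''(0)=\hat\sigma^{-1}W'(0)$ and $W'''(H/2)=0$. Writing $\Theta=(f/z)/(W/z)$, we see by bootstrapping that $W$ and $\Theta$ are smooth and that $\Theta(0)=0$. Their even extensions form a mode.

Put $s_1=W'(0)\gtrsim(kA)^{1/2}$. By \eqref{lin}, we have $W\sim s_1z$ and $|W'|\lesssim s_1$ on $(0,Z]$. To obtain \eqref{theta} from the quotient rule, it remains to show that $|W''|\lesssim s_1/z$ there. We use the interpolation inequality
\[
|W''(z)|\lesssim z^{-1/2}\|W''\|_{L^2}+z\int_{z/2}^z|W''''|\dd z'
\]
and the equation $W''''=k^2\Theta+2k^2W''-k^4W$. Since $\|W''\|_{L^2}\lesssim k^{1/2}s_1$ and $kz\le1$, all terms that do not involve $\Theta$ are bounded by $Cs_1/z$. The remaining term is controlled by \eqref{hyp}:
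\[
zk^2\int_{z/2}^z|\Theta|\dd z'\lesssim\frac{k^2}{s_1}\int|f|\lesssim\frac{s_1k}A\int|f|\le\frac{s_1}Z.\qedhere
\]
\end{proof}

\subsection{The chain of modes}

\begin{prop}\label{P2}
Let $\Sigma\gg1$ and $1\le N\le\Sigma^{1/4}\le R\le\Sigma^{1/2}$, and set
\[
\alpha^2=\frac{N\Sigma}{R^3},\qquad\beta^2=\frac{N^3R}\Sigma,\qquad\varepsilon=\Sigma^{-1/120}.
\]
There are modes satisfying \eqref{overlap} such that, in $(0,H)$, we have $0<\Phi<N\le N_*$ and
\begin{align}
|D|&\lesssim\Big(\frac{\alpha^2}{NR}+\beta^2+\varepsilon\Big)\Phi(N-\Phi),\label{E1}\\
\frac{\rho|\Phi'|}\Phi+|\rho'|&\lesssim(\alpha+\beta+\varepsilon)(N-\Phi).\label{E2}
\end{align}
\end{prop}

\begin{proof}
By symmetry, it suffices to work on $[0,H/2]$.

\medskip\noindent\textbf{The target flux.}
Let $Z_j=2^jZ_0$ for $0\le j\le J$, where $Z_0\in[R,2R)$ and $J$ are chosen such that $Z_J=H/4$. With $\chi_j=\chi(z/Z_j)$, we define nonnegative functions $\zeta_j$ by
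\[
\zeta_0^2=\chi_1,\qquad\zeta_j^2=\chi_{j+1}-\chi_j\quad(1\le j<J),\qquad\zeta_J^2=1-\chi_J.
\]
Then $\sum_j\zeta_j^2=1$. Because $\chi=\cos^2\vartheta$, the $\zeta_j$ are smooth, with derivatives of order $m$ bounded by $C_mZ_j^{-m}$. The function $\zeta_0$ is supported in $[0,4Z_0]$, and $\zeta_j$ is supported in $[Z_j,4Z_j]$ for $j\ge1$. Moreover, $\int\zeta_j^2\le3Z_j$ for all $j$, and $\int\zeta_j^2=\frac32Z_j$ for $1\le j<J$. We further introduce
\[
\delta=\frac1{16N},\qquad t=\frac z\delta,\qquad\varphi=\frac{t^4}{(1+t^2)^2},\qquad d_j=\frac{2^{-j/10}}{300Z_j},
\]
and note that $1\le(1+t^2)(1-\varphi)\le2$. The share of the flux assigned to mode $j$ is
\[
f_0^\circ=(N-d_0)\varphi\,\zeta_0^2,\qquad f_j^\circ=(N-d_j)\zeta_j^2\quad(j\ge1).
\]
The small deficits $d_j$ keep $\bar T$ strictly decreasing.

\medskip\noindent\textbf{The long waves.}
Let $c_1=c_0^2/200$, and let $n$ be the largest index with $Z_n\le c_1\Sigma/5000$. Then $2\le n<J$ and $Z_n\sim\Sigma$. We set
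\[
P=NZ_n\sim N\Sigma,\qquad\epsilon_j=\tfrac1{24}2^{-\min\{j,n-j\}/4}\quad(0\le j\le n),
\]
and observe that $\sum_{j=1}^{n-1}\epsilon_j\le1/2$. The power that mode $j$ hands to mode $j-1$ is
\[
P_j=P\Big(1-\sum_{i=j}^{n-1}\epsilon_i\Big)\in[P/2,P]\quad(1\le j\le n),\qquad P_0=P_{n+1}=0.
\]
For $0\le j\le n$, we prescribe the flux
\[
f_j=f_j^\circ-P_{j+1}\chi_{j+1}'+P_j\chi_j'.
\]
It is supported in $[Z_j,4Z_j]$, or in $[0,4Z_0]$ if $j=0$. The exchange terms cancel in the sum, so that $\sum_{j\le n}f_j=\sum_{j\le n}f_j^\circ$.

Each $-\chi_j'$ has integral one. Thus $\int|f_j|\le5P$, and $A_j=\int f_j\ge\epsilon_jP$. Indeed, $A_0\ge P_1$, $A_j\ge P_{j+1}-P_j=\epsilon_jP$ for $1\le j<n$, and $A_n=\frac12P-\frac32d_nZ_n\ge P/4$.

The numbers $\kappa_j=c_1\epsilon_j^2/Z_j$ satisfy $\kappa_j\ge\kappa_n\ge8/\Sigma$. Since $L\ge\Sigma$, we can choose $k_j\in\frac{2\pi}L\N\cap[\kappa_j,2\kappa_j]$. Then
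\[
(4k_jZ_j)^{1/2}\int|f_j|\le5(8c_1)^{1/2}\epsilon_jP\le c_0A_j.
\]
Lemma \ref{L2} therefore provides a mode with $W_j\Theta_j=f_j$. On the support of $f_j$ we have $k_jz\le1$, and furthermore
\[
k_jA_j\ge c_1\epsilon_j^3\frac P{Z_j}\gtrsim2^{-3j/4}\frac P{Z_j}.
\]
For $z\ge Z_1$, we have $|f_j|+z|f_j'|+z^2|f_j''|\lesssim P/Z_j$. Hence \eqref{theta} gives
\begin{equation}\label{long}
|\Theta_j|+z|\Theta_j'|+z^2|\Theta_j''|\lesssim2^{3j/8}\Big(\frac P{Z_j^3}\Big)^{1/2}\lesssim2^{-j}\alpha\qquad(j\le n,\ z\ge Z_1).
\end{equation}
For $z\le Z_1$, only $\Theta_0$ is nonzero and $f_0=(N-d_0)\varphi$. Here \eqref{theta} gives
\begin{equation}\label{wall}
|\Theta_0|+z|\Theta_0'|+z^2|\Theta_0''|\lesssim\frac{N\varphi}z\Big(\frac RP\Big)^{1/2}\lesssim\beta\,\frac\varphi t\qquad(z\le Z_1).
\end{equation}

\medskip\noindent\textbf{The short waves in the bulk.}
For $n<j\le J$, we choose $k_j\in\frac{2\pi}L\N\cap[Z_j^{-1/3},2Z_j^{-1/3}]$ and set
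\[
W_j=(N-d_j)^{1/2}\frac{\zeta_j}{k_j},\qquad\Theta_j=(N-d_j)^{1/2}k_j\big(\zeta_j-2k_j^{-2}\zeta_j''+k_j^{-4}\zeta_j''''\big).
\]
The even extensions of these functions are modes. We have $W_j\Theta_j=f_j^\circ+e_j$, where $e_j$ is supported in $[Z_j,4Z_j]$, and
\begin{equation}\label{short}
|e_j|+z|e_j'|\lesssim NZ_j^{-4/3},\qquad|\Theta_j|+z|\Theta_j'|+z^2|\Theta_j''|\lesssim N^{1/2}Z_j^{-1/3}.
\end{equation}
Since $Z_j\gtrsim\Sigma$ and $N\le\Sigma^{1/4}\le R$, it holds that
\begin{equation}\label{small}
\frac{NZ_j^{-4/3}}{d_j}\lesssim NZ_j^{-7/30}R^{-1/10}\lesssim\Sigma^{\frac14-\frac7{30}-\frac1{40}}=\varepsilon.
\end{equation}
Condition \eqref{overlap} is clear from the supports.

\medskip\noindent\textbf{The total flux.}
By construction,
\[
N-\Phi=\big(N(1-\varphi)+d_0\varphi\big)\zeta_0^2+\sum_{j\ge1}d_j\zeta_j^2-\sum_{j>n}e_j.
\]
The $d_j$ decrease and $d_0\le N$. With \eqref{short} and \eqref{small}, we thus find for $\Sigma\gg1$ that
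\begin{align}
\Phi&\sim N\varphi,&N-\Phi&\ge\frac N{1+t^2}&&\text{on }(0,Z_1],\label{F1}\\
\Phi&\sim N,&N-\Phi&\ge\frac{d_j}2&&\text{on }[Z_j,2Z_j],\ 1\le j\le J,\label{F2}
\end{align}
and that $z|\Phi'|\lesssim\Phi$ everywhere. Furthermore,
\[
\int_0^{H/2}(N-\Phi)\dd z\le\pi N\delta+(3+C\varepsilon)\sum_jd_jZ_j\le\frac12,
\]
because $\pi N\delta<1/5$ and $\sum_jd_jZ_j<1/20$. This means that $N_*\ge N$.

\medskip\noindent\textbf{The estimates \eqref{E1} and \eqref{E2}.}
Since $z|\Phi'|\lesssim\Phi$, the left-hand side of \eqref{E2} is controlled by
\[
S=\sum_j\Big(\frac{|\Theta_j|}z+|\Theta_j'|\Big).
\]
On $(0,Z_1]$, we use \eqref{wall}, \eqref{F1} and $\varphi/t^4=(1+t^2)^{-2}$ to get
\[
S\lesssim\frac{\beta\varphi}{\delta t^2}\lesssim\frac{\beta N}{1+t^2}\le\beta(N-\Phi),\qquad|D|\lesssim\frac{\beta^2\varphi^2}{\delta^2t^4}\lesssim\frac{\beta^2N^2\varphi}{1+t^2}\lesssim\beta^2\Phi(N-\Phi).
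\]
On $[Z_j,2Z_j]$, only the modes $j-1$ and $j$ contribute. By \eqref{long}, a long wave contributes to $S$ and $|D|$ at most a constant times
\[
\frac{2^{-j}\alpha}{Z_j}\lesssim\alpha d_j\qquad\text{and}\qquad\frac{4^{-j}\alpha^2}{Z_j^2}\lesssim\frac{\alpha^2}{NR}Nd_j,
\]
respectively. By \eqref{short} and \eqref{small}, a short wave contributes at most $CNZ_j^{-4/3}\lesssim\varepsilon d_j$ to either quantity. In view of \eqref{F2} and $N\ge1$, this proves \eqref{E1} and \eqref{E2}.
\end{proof}

It only remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\eta>0$ be a small universal constant, and let $\Sigma$ be large in terms of $\eta$. We take the field \eqref{field} built from the modes of Proposition \ref{P2}. It satisfies $\E\cN(T)=N_*\ge N$, and $N-\Phi\le N_*-\Phi$.

For (i), we choose $N=\eta\Sigma^{1/5}$ and $R=\Sigma^{2/5}$. Then $\alpha^2=\eta$ and $\beta^2=\eta^3$. For small $\eta$, the estimates \eqref{E1} and \eqref{E2} imply \eqref{C1} and \eqref{C2}.

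For (ii), we choose $N=\eta\Sigma^{1/4}$ and $R=\Sigma^{1/4}/\eta$. Then $\alpha^2/(NR)=\eta^4$ and $\beta^2=\eta^2$, so that \eqref{E1} implies \eqref{C1}.

In both cases, Proposition \ref{P1} yields the assertion.
\end{proof}

\end{document}
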